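\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Real cocycles of distal minimal flows]{A short proof of the structure theorem for real cocycles of distal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{strth*}{Structure theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\mc}{\mathcal}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
Greschonig showed that a topologically recurrent real cocycle of a distal minimal compact metric flow, with a compactly generated Abelian acting group, is either a coboundary or comes from a perturbed Rokhlin skew product on a factor, up to cohomology.
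We give a short proof of this theorem in its full generality.
Cocycles are compared by the sequences along which they stay bounded.
The base of the Rokhlin extension is the lowest level of the Furstenberg tower that carries a cocycle equivalent to the given one in this sense.
The fibre flow, the product structure and the perturbation are then read off from one map, obtained by continuous extension from a dense orbit.
The proof also shows that the perturbation can be taken to be a bi-Lipschitz change of time.
\end{abstract}

\maketitle

\section{Introduction and main result}

Over a minimal rotation, a recurrent real cocycle which is not a coboundary has a point transitive skew product.
This goes back to Gottschalk and Hedlund \cite[Chapter 14]{GH}, and to Lema\'nczyk and Mentzen \cite{LM} for general compact monothetic groups.
Over a distal flow there are further possibilities, and Greschonig described all of them by perturbed Rokhlin skew products, first for homeomorphisms \cite{Gr1} and then, in a more precise form, for compactly generated Abelian groups \cite{Gr2}.
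The purpose of this note is a simpler proof of the structure theorem of \cite{Gr2}.
No result of \cite{Gr1} or \cite{Gr2} is assumed.
Apart from elementary properties of distal flows we quote only Facts \ref{fact:tower} and \ref{fact:rim}, which are classical and are also the starting point of \cite{Gr2}.

Let $T$ be an Abelian Hausdorff topological group generated by a compact subset.
All flows are continuous actions on compact metric spaces, and all metrics are denoted by $d$.
A flow $(X,T)$ is \emph{minimal} if every orbit is dense, and \emph{distal} if $\inf_{\tau\in T}d(\tau x,\tau x')>0$ whenever $x\neq x'$.
Factors and finite products of distal flows are distal, and every orbit closure in a distal flow is minimal (cf. \cite{El}).

A \emph{cocycle} of $(X,T)$ is a continuous map $f:T\times X\to\R^n$ which satisfies $f(\tau\sigma,x)=f(\tau,\sigma x)+f(\sigma,x)$; unless stated otherwise, $n=1$.
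We shall use this identity in the two forms
\begin{align}
f(\tau\sigma^{-1},\sigma x)&=f(\tau,x)-f(\sigma,x),\label{eq:diff}\\
f(\sigma,\tau x)-f(\sigma,x)&=f(\tau,\sigma x)-f(\tau,x),\label{eq:comm}
\end{align}
the second of which depends on the commutativity of $T$.
A cocycle of a factor of $X$ is also regarded as a cocycle of $X$, usually under the same name.
A \emph{coboundary} is a cocycle $b(\tau x)-b(x)$ with $b$ continuous, and two cocycles are \emph{cohomologous} if they differ by a coboundary.

The \emph{skew product} of $f$ is the action $\widetilde\tau_f(x,s)=(\tau x,s+f(\tau,x))$ on $X\times\R^n$.
It commutes with the translations of the second coordinate.
We call $f$ \emph{transitive} if this action has a dense orbit.
The \emph{prolongation} $\mc D_{T,f}(x,0)$ consists of all limits in $X\times\R^n$ of sequences $(\tau_kx_k,f(\tau_k,x_k))$ with $\tau_k\in T$ and $x_k\to x$.

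\begin{defi}
A subsemigroup of $T$ is \emph{replete} if it contains a translate of each compact subset of $T$.
A cocycle $f$ of a minimal flow is \emph{(topologically) recurrent} if for every non-empty open $U\subset X$, every $\varepsilon>0$ and every replete semigroup $S$ there are $\tau\in S$ and $x\in U$ with $\tau x\in U$ and $|f(\tau,x)|<\varepsilon$.
Otherwise $f$ is \emph{transient}.
\end{defi}

\begin{fact}[Gottschalk--Hedlund]\label{fact:GH}
If $(X,T)$ is minimal and $f(\cdot,x)$ is bounded for some $x\in X$, then the cocycle $f$ is a coboundary.
\end{fact}

\begin{proof}
The orbit closure of $(x,0)$ is compact, so it contains a minimal set $N$, and $N$ projects onto $X$.
A non-trivial translate of $N$ is minimal and, by compactness, different from $N$; hence it is disjoint from $N$.
Thus $N$ is the graph of a continuous function $b$, and its invariance says that $f$ is the coboundary of $b$.
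\end{proof}

Our proof is organised around the following way of comparing cocycles.

\begin{defi}
For cocycles $f$ and $u$ of $(X,T)$ we write $f\preceq u$ if, for every $x\in X$ and every sequence $(\tau_k)$ in $T$, the boundedness of $u(\tau_k,x)$ implies that of $f(\tau_k,x)$.
We write $f\asymp u$ if $f\preceq u$ and $u\preceq f$.
\end{defi}

Clearly $\asymp$ is an equivalence relation, and cohomologous cocycles are equivalent.
For two cocycles of a factor it does not matter whether they are compared on the factor or on $X$.

Let $\Rb=[-\infty,\infty]$.
For an $\R^n$-valued cocycle $w$ we put
\[
P_w=\overline{\{(x,\tau x,w(\tau,x)):x\in X,\ \tau\in T\}}\subset X\times X\times\Rb^{\,n}.
\]
This set is compact, and for finite $c$ the conditions $(x,x',c)\in P_w$ and $(x',c)\in\mc D_{T,w}(x,0)$ are the same.
Part (ii) of the next lemma is the generic coincidence of prolongations and orbit closures from \cite{Gl2} and \cite{AG}.

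\begin{lemma}\label{lem:P}
Let $w$ be an $\R^n$-valued cocycle of a minimal flow $(X,T)$.
\begin{enumerate}
\item If $(x,x',c)\in P_w$, then $P_w$ contains $(x',x,-c)$ and all the points
\[
(\tau x,\tau x',c+w(\tau,x')-w(\tau,x)),\qquad\tau\in T.
\]
In particular, if $(x,x,c)\in P_w$ for one $x\in X$, then this is so for all $x\in X$.
\item There is a point $x_0\in X$, called \emph{generic} for $w$, such that every $(x_0,x',c)\in P_w$ is the limit of a sequence $(x_0,\tau_kx_0,w(\tau_k,x_0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For triples $(x,\sigma x,w(\sigma,x))$ the first assertion of (i) follows from \eqref{eq:diff} and \eqref{eq:comm}, and it passes to limits.
The second one follows by minimality.

For (ii), let $(V_j)$ be a countable base of $X\times\Rb^{\,n}$, and let $U_j$ be the open set of all $x$ with $(\tau x,w(\tau,x))\in V_j$ for some $\tau$.
By Baire's theorem some point $x_0$ lies on the boundary of no $U_j$.
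If $(x_0,x',c)\in P_w$ and $(x',c)\in V_j$, then $x_0\in\overline{U_j}$, and hence $x_0\in U_j$.
\end{proof}

The values of a non-transitive cocycle at close returns leave a gap.
This observation is due to Atkinson \cite{At}; compare \cite[Lemma 1.11]{Gr2}.

\begin{lemma}\label{lem:gap}
If a cocycle $w$ of a minimal flow is not transitive, then there are $0<a<a'$ and $\varepsilon>0$ such that $|w(\tau,x)|\notin(a,a')$ whenever $d(x,\tau x)<\varepsilon$.
\end{lemma}

\begin{proof}
Let $x_0$ be generic for $w$.
If $(x_0,x_0,c)\in P_w$ for all $c\in\R$, then the orbit closure of $(x_0,0)$ contains $\{x_0\}\times\R$, and by minimality it is $X\times\R$.
So by Lemma \ref{lem:P}(i) there is a $c>0$ for which the compact set $\{(x,x,\pm c):x\in X\}$ misses $P_w$.
Then a uniform neighbourhood of this set misses $P_w$ as well.
\end{proof}

The relation $\preceq$ is defined one point at a time, but it has uniform consequences.

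\begin{lemma}\label{lem:dom}
Let $\pi:X\to Z$ be a homomorphism of minimal flows, let $u$ be a cocycle of $Z$, and put
\begin{equation}\label{eq:R}
R=\{(x,x')\in X^2:\pi(x)=\pi(x'),\ (x,x',0)\in P_{u\circ\pi}\}.
\end{equation}
Let $f$ be a cocycle of $X$ with $f\preceq u$.
\begin{enumerate}
\item The numbers $f(\tau,x')-f(\tau,x)$ with $\tau\in T$ and $(x,x')\in R$ form a bounded set.
\item If $d(x_k,\tau_kx_k)\to0$ and $u(\tau_k,x_k)\to0$, then $f(\tau_k,x_k)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0\in X$ be generic for the $\R^2$-valued cocycle $(u,f)$.
The compact set
\[
K=\{(x,x',s)\in X^2\times\Rb:\pi(x)=\pi(x'),\ (x,x',0,s)\in P_{(u,f)}\}
\]
projects onto $R$.
As $u(\tau,\cdot)$ is constant on the fibres of $\pi$, Lemma \ref{lem:P}(i) shows that $K$ is invariant under the maps
\begin{equation}\label{eq:K}
(x,x',s)\mapsto(\tau x,\tau x',s+f(\tau,x')-f(\tau,x)).
\end{equation}
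Hence the first coordinates of the points of $K$ with $s=\pm\infty$ form a closed invariant subset of $X$.
This subset does not contain $x_0$, because $f\preceq u$, and so it is empty.
By compactness $s$ is bounded on $K$, and \eqref{eq:K} gives (i).

In (ii), let $s\in\Rb$ be a limit point of $f(\tau_k,x_k)$.
Then $(x,x,s)\in K$ for some $x$, so $s$ is finite and $(x_0,x_0,s)\in K$.
Thus the orbit closure of $(x_0,0,0)$ in $X\times\R^2$ contains $(x_0,0,s)$, and the translation by $(0,s)$ maps this orbit closure into itself.
It follows that $(x_0,x_0,ns)\in K$ for all $n\geq1$, whence $s=0$.
\end{proof}

\begin{defi}
Let $u$ be a transitive cocycle of a distal minimal flow $(Z,T)$, and let $(M,\phi)$ be a distal minimal $\R$-flow.
The \emph{Rokhlin extension} is the flow on $Z\times M$ given by
\[
\tau(z,m)=(\tau z,\phi^{u(\tau,z)}m).
\]
For a cocycle $g$ of $(M,\phi)$, the function $u(\tau,z)+g(u(\tau,z),m)$ is a cocycle of the Rokhlin extension.
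Its skew product is the \emph{perturbed Rokhlin skew product} $\widetilde\tau_{\phi,u,g}$.
\end{defi}

\begin{strth*}[Greschonig \cite{Gr2}]
Let $T$ be a compactly generated Abelian group, let $(X,T)$ be a distal minimal compact metric flow, and let $f:T\times X\to\R$ be a recurrent cocycle other than a coboundary.
Then one can find a factor $\pi_\alpha:X\to X_\alpha$ with a transitive cocycle $f_\alpha$, and a distal minimal compact metric $\R$-flow $(M,\phi)$ with a cocycle $g$, such that the following holds.
\begin{enumerate}
\item There is a homomorphism $\pi_Y$ from $X$ onto the Rokhlin extension $Y=X_\alpha\times M$ defined by $f_\alpha$ and $\phi$, and its first coordinate is $\pi_\alpha$.
\item The cocycle $f$ is cohomologous to $f_Y\circ\pi_Y$, where
\[
f_Y(\tau,(z,m))=f_\alpha(\tau,z)+g(f_\alpha(\tau,z),m)
\]
is the cocycle of the perturbed Rokhlin skew product $\widetilde\tau_{\phi,f_\alpha,g}$.
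\item The cocycle $t+g(t,m)$ of $(M,\phi)$ is transient.
\item Every $x\in X$ satisfies
\[
\mc D_{T,f_Y\circ\pi_Y}(x,0)\cap\bigl(\pi_\alpha^{-1}(\pi_\alpha(x))\times\{0\}\bigr)=\pi_Y^{-1}(\pi_Y(x))\times\{0\}.
\]
\end{enumerate}
\end{strth*}

Several ingredients of our proof are taken from \cite{Gr2}.
These are the averaging of cocycles along a Furstenberg tower with connected fibres, the use of connectedness and of compact generation against Atkinson's gap, the relation \eqref{eq:R}, and the splitting of $Y$ by orbit closures through one fibre.
The property in Lemma \ref{lem:dom}(ii) is called relative triviality there.
The simplification comes from three changes.

First, \cite{Gr2} follows recurrence, transience and transitivity up the tower to a highest transitive level, with separate arguments for the first level, for successors and for limits.
We go down the tower and keep track only of the $\asymp$-class, so that one lemma serves for all levels (Lemma \ref{lem:desc}).
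Second, $Y$ is constructed in \cite{Gr2} from the automorphism group of a regular extension, which in general is not metrisable, and the cocycle is brought down to $Y$ through a further factor and a compact group extension.
We need only one minimal set in $X^3$ and one average (Proposition \ref{prop:Y}).
Third, a single closed graph argument produces $\phi$, $g$, the splitting and the transfer function together (Proposition \ref{prop:split}).
No cocycle has to be extended to a larger acting group.

Assertions (iii) and (iv) will both follow from a normalisation of cocycles of $\R$-flows.
The averaging at the end of its proof is a standard device in the study of time changes.

\begin{lemma}\label{lem:time}
Let $h$ be a cocycle of a minimal $\R$-flow $(M,\phi)$ such that $|h(t,m)|\to\infty$ as $t\to+\infty$ for each $m\in M$.
Then $h$ is cohomologous to a cocycle $\int_0^tq(\phi^rm)\,dr$, where $q$ is continuous and either strictly positive or strictly negative.
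\end{lemma}

\begin{proof}
The closed sets $A_n^\pm=\{m:\pm h(t,m)\geq1\text{ for all }t\geq n\}$, $n\geq1$, cover $M$.
By Baire's theorem, after replacing $h$ by $-h$ if necessary, some $A_n^+$ contains a non-empty open set $U$.
By minimality there is an $\ell>0$ such that every orbit segment of length $\ell$ meets $U$.
Let $C$ be a bound for $|h|$ on $[0,n+\ell]\times M$.
Given $m$, choose $t_0\in[0,\ell]$ and $t_{j+1}\in[t_j+n,t_j+n+\ell]$ with $\phi^{t_j}m\in U$ for all $j\geq0$.
Then $h(t_{j+1},m)\geq h(t_j,m)+1$, so for $t\in[t_j,t_{j+1}]$ we have
\[
h(t,m)\geq j-2C\geq\frac{t}{n+\ell}-2-2C.
\]
Hence there is an $N>0$ such that $q=h(N,\cdot)/N$ is strictly positive.
With $c(m)=\frac1N\int_0^Nh(r,m)\,dr$ the cocycle identity gives
\begin{align*}
h(t,m)+c(\phi^tm)-c(m)&=\frac1N\int_0^N\bigl(h(t+r,m)-h(r,m)\bigr)\,dr\\
&=\frac1N\int_0^t\bigl(h(N+r,m)-h(r,m)\bigr)\,dr=\int_0^tq(\phi^rm)\,dr.\qedhere
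\end{align*}
\end{proof}

\section{Proof of the structure theorem}

We begin with the two results that we quote.
A homomorphism $p$ of minimal flows is an \emph{isometric extension} if there is a continuous $T$-invariant function on $\{(x,x'):p(x)=p(x')\}$ which restricts to a metric on each fibre.

\begin{fact}\label{fact:tower}
Let $(X,T)$ be distal and minimal.
Define factors $\pi_\xi:X\to X_\xi$ as follows: $X_0$ is a point, $X_{\xi+1}$ is the largest isometric extension of $X_\xi$ in $X$, and at limit ordinals one takes inverse limits.
\begin{enumerate}
\item \textup{(Furstenberg \cite{Fu})} There is a countable ordinal $\eta$ with $X_\eta=X$.
\item \textup{(McMahon and Wu \cite[Theorem 3.7]{MW})} For compactly generated $T$, each of the maps $\pi_{\xi+1}$ has connected fibres.
\end{enumerate}
\end{fact}

At a limit ordinal $\zeta$ the fibres of $\pi_\zeta$ are decreasing intersections of compact connected sets, so they too are connected.
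Taking images, we see that the homomorphism $\pi_\zeta^\gamma:X_\gamma\to X_\zeta$ has connected fibres whenever $1\leq\zeta<\gamma\leq\eta$.

\begin{fact}[Relatively invariant measures; \cite{Gl1} and {\cite[p. 494]{dV}}]\label{fact:rim}
If $p:X\to Z$ is a homomorphism of distal minimal flows, then there is a weak-$*$ continuous family $(\mu_z)_{z\in Z}$ of probability measures on $X$ with $\mu_z(p^{-1}(z))=1$ and $\tau_*\mu_z=\mu_{\tau z}$ for all $z\in Z$ and $\tau\in T$.
\end{fact}

For a cocycle $w$ of $X$, these properties make $v(\tau,z)=\int w(\tau,\cdot)\,d\mu_z$ a cocycle of $Z$, which we call the \emph{average} of $w$ over $p$.

From now on $(X,T)$ and $f$ are as in the structure theorem.
The first step is to show that a non-transitive cocycle can always be moved to a lower level of the tower.

\begin{lemma}\label{lem:desc}
Let $1\leq\gamma\leq\eta$, and let $w$ be a cocycle of $X_\gamma$ which is not transitive.
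Then there are an ordinal $\zeta<\gamma$ and a cocycle $v$ of $X_\zeta$ with $w\asymp v$.
\end{lemma}

\begin{proof}
Take $a$, $a'$ and $\varepsilon$ from Lemma \ref{lem:gap}, and let $L$ be a compact set generating $T$.
After decreasing $\varepsilon$ we have
\begin{equation}\label{eq:L}
|w(\sigma,x)-w(\sigma,x')|<a'-a\qquad\text{for }\sigma\in L\text{ and }d(x,x')<\varepsilon.
\end{equation}
There are $\delta>0$ and $\zeta<\gamma$, with $\zeta\geq1$ unless $\gamma=1$, such that $p=\pi_\zeta^\gamma$ satisfies
\begin{equation}\label{eq:equi}
p(x)=p(x'),\ d(x,x')<\delta\quad\Longrightarrow\quad d(\tau x,\tau x')<\varepsilon/3\ \text{ for all }\tau\in T.
\end{equation}
Indeed, if $\gamma=\zeta+1$, then this follows by compactness from the fact that $p$ is isometric.
If $\gamma$ is a limit ordinal, then for large $\zeta<\gamma$ all fibres of $p$ have diameter less than $\varepsilon/3$.

Let $v$ be the average of $w$ over $p$, and assume that $w\not\asymp v$.
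Then there are $x\in X_\gamma$ and $(\tau_k)$ such that one of the sequences $w(\tau_k,x)$ and $v(\tau_k,p(x))$ converges, while the other tends to infinity in modulus.
Let $F$ be the fibre of $p$ through $x$.
Passing to a subsequence, we may assume that $(\tau_k)$ converges at each point of a finite $\delta$-dense subset of $F$.
By \eqref{eq:equi}, all large $k$ and $l$ then satisfy
\begin{equation}\label{eq:close}
d(\tau_kx',\tau_lx')<\varepsilon\qquad\text{for all }x'\in F.
\end{equation}
Put $\Delta=w(\tau_k,\cdot)-w(\tau_l,\cdot)$ on $F$.
Choosing first $l$ and then $k$ large, we arrange in addition that one of the numbers
\begin{equation}\label{eq:two}
\Delta(x)\qquad\text{and}\qquad\int\Delta\,d\mu_{p(x)}=v(\tau_k,p(x))-v(\tau_l,p(x))
\end{equation}
has modulus less than $a$, and the other has modulus greater than $a'$.

By \eqref{eq:diff} we have $\Delta(x')=w(\tau_k\tau_l^{-1},\tau_lx')$.
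So by \eqref{eq:close} and Lemma \ref{lem:gap}, each value of $\Delta$ lies in one of the closed intervals $(-\infty,-a']$, $[-a,a]$, $[a',\infty)$.
We claim that all values lie in the same interval.
If $\gamma>1$, this is because $F$ is connected.
If $\gamma=1$, then $F=X_1$, and \eqref{eq:comm}, \eqref{eq:L} and \eqref{eq:close} give
\[
|\Delta(\sigma x')-\Delta(x')|=|w(\sigma,\tau_kx')-w(\sigma,\tau_lx')|<a'-a\qquad(\sigma\in L,\ x'\in X_1).
\]
Since $L$ generates $T$, the function $\Delta$ stays in one interval along an orbit, and by minimality on all of $X_1$.
This proves the claim.
But then both numbers in \eqref{eq:two} lie in that interval, a contradiction.
\end{proof}

\begin{proposition}\label{prop:base}
There are an ordinal $\alpha\leq\eta$ and a transitive cocycle $u$ of $X_\alpha$ with $f\asymp u$.
\end{proposition}

\begin{proof}
Let $\alpha\leq\eta$ be the least ordinal such that $X_\alpha$ carries a cocycle $u\asymp f$.
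If $\alpha\geq1$, then $u$ is transitive by Lemma \ref{lem:desc}.

Assume that $\alpha=0$, so that $u$ is a continuous homomorphism $T\to\R$.
It is not zero, for otherwise $f$ would be a coboundary by Fact \ref{fact:GH}.
Hence $\{\tau:u(\tau)>1\}$ is a replete semigroup.
By recurrence there are $\tau_k\in T$ and $x_k\in X$ with $u(\tau_k)>1$, $d(x_k,\tau_kx_k)\to0$ and $f(\tau_k,x_k)\to0$.
Since $u\preceq f$, this contradicts Lemma \ref{lem:dom}(ii), applied with $Z=X$ and the roles of $f$ and $u$ exchanged.
\end{proof}

We fix such $\alpha$ and $u$, and write $Z=X_\alpha$ and $\pi=\pi_\alpha$.
The tower will not be needed again.
Let $R$ be the relation \eqref{eq:R}.

\begin{proposition}\label{prop:Y}
The set $R$ is a closed invariant equivalence relation.
Let $Y=X/R$, with the natural homomorphisms $\pi_Y:X\to Y$ and $\rho:Y\to Z$.
Then $f$ is cohomologous to a cocycle $f'$ of $Y$, and the following holds:
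\begin{itemize}
\item[$(*)$] If $y_k\to y$, $\tau_ky_k\to y'$, $\rho(y)=\rho(y')$ and $u(\tau_k,y_k)\to0$, then $y=y'$ and $f'(\tau_k,y_k)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
The relation $R$ is closed and reflexive, and by Lemma \ref{lem:P}(i) it is symmetric and invariant.
Let $(x,x'),(x,x'')\in R$, and let $x_0\in X$ be generic for $u\circ\pi$.
The orbit closure of $(x,x',x'')$ in $X^3$ contains a point $(x_0,x_1,x_2)$, and then $(x_0,x_1),(x_0,x_2)\in R$.
So there are $\sigma_k,\tau_k\in T$ with
\[
(\sigma_kx_0,u(\sigma_k,x_0))\to(x_1,0)\qquad\text{and}\qquad(\tau_kx_0,u(\tau_k,x_0))\to(x_2,0),
\]
and \eqref{eq:diff} shows that $(x_1,x_2)\in R$.
By distality the above orbit closure is minimal.
Hence $(x',x'')$ lies in the orbit closure of $(x_1,x_2)$, and so in $R$.
Thus $R$ is an equivalence relation.

Let $f'$ be the average of $f$ over $\pi_Y$.
By Lemma \ref{lem:dom}(i) the cocycle $f-f'$ is bounded, and so it is a coboundary.
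In particular $f'\asymp u$.
In the situation of $(*)$, choose $x_k\in\pi_Y^{-1}(y_k)$.
Any limit point of $(x_k,\tau_kx_k)$ belongs to $R$ and projects to $(y,y')$, whence $y=y'$.
Now Lemma \ref{lem:dom}(ii), applied to $\rho$ and $f'$, gives $f'(\tau_k,y_k)\to0$.
\end{proof}

Property $(*)$ is a Cauchy condition: it allows us to extend the action and the cocycle from a dense orbit in $Z\times\R$ to the whole space.
Fix $z_0\in Z$ such that the orbit
\[
\mc O=\{(\tau z_0,u(\tau,z_0)):\tau\in T\}
\]
is dense in $Z\times\R$, and put $M=\rho^{-1}(z_0)$.

\begin{proposition}\label{prop:split}
There are a distal minimal $\R$-flow $\phi$ on $M$, a cocycle $h$ of this flow, and an isomorphism over $Z$ between $Y$ and the Rokhlin extension $Z\times M$, under which $f'$ is cohomologous to $(\tau,(z,m))\mapsto h(u(\tau,z),m)$.
\end{proposition}

\begin{proof}
We first construct a continuous map $(I,H):Z\times\R\times M\to Y\times\R$ with
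\begin{equation}\label{eq:IH}
I(\tau z_0,u(\tau,z_0),m)=\tau m,\qquad H(\tau z_0,u(\tau,z_0),m)=f'(\tau,m).
\end{equation}
Let $\Gamma$ be the closure in $(Z\times\R\times M)\times(Y\times\Rb)$ of the set of points
\[
G(\tau,m)=(\tau z_0,u(\tau,z_0),m;\ \tau m,f'(\tau,m)),\qquad\tau\in T,\ m\in M.
\]
Given $(z,t,m)$, choose $\sigma_k\in T$ with $(\sigma_kz_0,u(\sigma_k,z_0))\to(z,t)$.
After passing to a subsequence, $G(\sigma_k,m)$ converges to a point $(z,t,m;y,s)\in\Gamma$, and $s$ is finite because $f'\preceq u$.
Let $(z,t,m;y',s')=\lim G(\tau_k,m_k)$ be any point of $\Gamma$ over $(z,t,m)$.
Thinning out the sequence $(\tau_k,m_k)$ while keeping $(\sigma_k)$, we can make $m_k$ tend to $m$ so fast that $y_k=\sigma_km_k\to y$ and $f'(\sigma_k,m_k)\to s$.
Then by \eqref{eq:diff}
\[
\tau_k\sigma_k^{-1}y_k\to y',\qquad u(\tau_k\sigma_k^{-1},y_k)\to0,\qquad f'(\tau_k\sigma_k^{-1},y_k)\to s'-s.
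\]
As $\rho(y)=z=\rho(y')$, property $(*)$ gives $(y',s')=(y,s)$.
So $\Gamma$ is the graph of a map $(I,H)$ with $H$ finite and $\rho(I(z,t,m))=z$.
This map is continuous, since $\Gamma$ is closed and $Y\times\Rb$ is compact.

Now put
\begin{alignat*}{2}
\phi^tm&=I(z_0,t,m),\qquad& h(t,m)&=H(z_0,t,m),\\
\iota(z,m)&=I(z,0,m),& b(z,m)&=H(z,0,m).
\end{alignat*}
The identities
\begin{equation}\label{eq:A}
\begin{aligned}
I(\tau z,t+u(\tau,z),m)&=\tau I(z,t,m),\\
H(\tau z,t+u(\tau,z),m)&=H(z,t,m)+f'(\tau,I(z,t,m))
\end{aligned}
\end{equation}
hold for $(z,t)\in\mc O$ by \eqref{eq:IH}, and hence everywhere.
Likewise
\begin{equation}\label{eq:B}
\begin{aligned}
I(z,t+r,m)&=I(z,r,\phi^tm),\\
H(z,t+r,m)&=h(t,m)+H(z,r,\phi^tm)
\end{aligned}
\end{equation}
hold for $(z,r)\in\mc O$, by \eqref{eq:IH} and the case $z=z_0$ of \eqref{eq:A}, and hence everywhere.
Since $\phi^0$ is the identity, the case $z=z_0$ of \eqref{eq:B} says that $\phi$ is a flow on $M$ and that $h$ is a cocycle of it.
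Using \eqref{eq:A} at $(z,0,m)$ and then \eqref{eq:B} with $r=0$, we obtain for $t=u(\tau,z)$
\begin{align*}
\tau\iota(z,m)&=I(\tau z,t,m)=\iota(\tau z,\phi^tm),\\
f'(\tau,\iota(z,m))&=H(\tau z,t,m)-b(z,m)=h(t,m)+b(\tau z,\phi^tm)-b(z,m).
\end{align*}
Thus $\iota:Z\times M\to Y$ is equivariant, and $b$ provides the required cohomology.

The map $\iota$ is onto because $Y$ is minimal.
For distinct $m,m'\in M$ and all $(z,t)$, equation \eqref{eq:IH}, the density of $\mc O$ and the distality of $Y$ give
\[
d(I(z,t,m),I(z,t,m'))\geq\inf_{\tau\in T}d(\tau m,\tau m')>0.
\]
Hence $\iota$ is one-to-one and $\phi$ is distal.
Finally, a closed $\phi$-invariant set $M'\subset M$ yields the closed $T$-invariant set $\iota(Z\times M')$, so $\phi$ is minimal.
\end{proof}

\begin{proof}[Proof of the structure theorem]
Put $f_\alpha=u$ and identify $Y$ with $X_\alpha\times M$ by Proposition \ref{prop:split}.
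This gives (i), and $f$ is cohomologous to the lift of $h(u(\tau,z),m)$ to $X$.

We check that Lemma \ref{lem:time} applies to $h$.
Suppose that $h(t_k,m)$ is bounded for some $m\in M$ and some sequence $(t_k)$.
As $\mc O$ is dense, there are $\tau_k\in T$ with
\[
|u(\tau_k,z_0)-t_k|<1\qquad\text{and}\qquad|h(u(\tau_k,z_0),m)-h(t_k,m)|<1.
\]
Then $f(\tau_k,x)$ is bounded for $x\in\pi_Y^{-1}(z_0,m)$.
Since $u\preceq f$, the sequence $u(\tau_k,z_0)$ is bounded, and so is $(t_k)$.
Thus $|h(t,m)|\to\infty$ as $t\to+\infty$.

Adding the coboundary of a function $c$ on $M$ to $h$ changes $h(u(\tau,z),m)$ by the coboundary of $(z,m)\mapsto c(m)$.
By Lemma \ref{lem:time} we may therefore assume that, for some $\kappa\geq1$,
\begin{equation}\label{eq:lip}
\kappa^{-1}|t|\leq|h(t,m)|\leq\kappa|t|\qquad\text{for all }t\in\R,\ m\in M.
\end{equation}
Put $g(t,m)=h(t,m)-t$.
Then $f_Y(\tau,(z,m))=h(u(\tau,z),m)$, and (ii) holds.
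By \eqref{eq:lip} we have $|h(t,m)|>1$ for all $t$ in the replete semigroup $(\kappa,\infty)$, which proves (iii).
Again by \eqref{eq:lip}, a sequence $(f_Y\circ\pi_Y)(\tau_k,x_k)$ tends to $0$ if and only if $u(\tau_k,x_k)$ does.
So $(x',0)$ belongs to the left-hand side of (iv) if and only if $(x,x')\in R$, that is, if and only if $\pi_Y(x')=\pi_Y(x)$.
\end{proof}

\begin{remark}
The normalisation of $h$ is not merely a convenience, because (iv) depends on the choice of $h$ within its cohomology class.
If $h(t,m)=0$ and $\phi^tm\neq m$, then for $x$ over $(z_0,m)$ the left-hand side of (iv) contains a point over $(z_0,\phi^tm)$, and (iv) fails.
\end{remark}

\end{document}
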